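\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\hpi}{\widehat{\boldsymbol{\pi}}}
\newcommand{\hnu}{\widehat{\boldsymbol{\nu}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Invariant measure of gaps in degenerate three-particle systems: a short proof via Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Franceschi, Ichiba, Karatzas and Raschel for the Laplace transform of the stationary gaps in a degenerate system of three competing particles. We read the basic adjoint relationship as an identity in law between two Gaussian mixtures. The symmetry of the Gaussian law turns this identity into two linear equations in two unknowns, and the formula follows by integrating their solution. No boundary value problem, conformal map or Liouville argument is needed. We also deduce the representation by sums of exponential variables, and the series for the boundary and bivariate densities.
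\end{abstract}

\section{Introduction and main results}

\subsection{Degenerate three-particle systems and their gaps}

Ichiba and Karatzas \cite{IK} consider three particles on the line whose dynamics depend only on their ranks. The $k$-th particle from the top has drift $\delta_k$, and the middle particle alone is subject to Brownian noise. With $\lambda_1:=2(\delta_2-\delta_1)$ and $\lambda_2:=2(\delta_3-\delta_2)$, the upper gap $G\geq0$ and the lower gap $H\geq0$ satisfy
\begin{equation}\label{eq:sde}
\begin{cases}
G(t)=G(0)-\frac{\lambda_1}{2}t-W(t)+L^G(t)-\frac12L^H(t),\\[2pt]
H(t)=H(0)-\frac{\lambda_2}{2}t+W(t)+L^H(t)-\frac12L^G(t).
\end{cases}
\end{equation}
Here $W$ is a standard Brownian motion. The local times $L^G$ and $L^H$ are continuous and nondecreasing, and grow only when $G=0$ and $H=0$, respectively. As in \cite{FIKR}, the standing assumption is
\[
\lambda_1>0\quad\text{and}\quad\lambda_2>0.
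\]
By \cite[Thm~2.3]{IK}, the process $(G,H)$ then has a unique invariant probability measure $\bpi$, which is carried by $(0,\infty)^2$. We quote nothing else about the model.

The lateral measures on $[0,\infty)$ are defined by
\[
\bnu_1(A):=\E^{\bpi}\int_0^2\mathbf 1_A(H(t))\dd L^G(t),\qquad
\bnu_2(A):=\E^{\bpi}\int_0^2\mathbf 1_A(G(t))\dd L^H(t).
\]
The Laplace transforms $\hpi(x,y):=\int e^{-xu-yv}\bpi(\mathrm du,\mathrm dv)$ and $\hnu_j(y):=\int e^{-yv}\bnu_j(\mathrm dv)$ are linked, for $\Re x\geq0$ and $\Re y\geq0$, by the basic adjoint relationship
\begin{equation}\label{eq:bar}
K(x,y)\,\hpi(x,y)=\Bigl(x-\frac y2\Bigr)\hnu_1(y)+\Bigl(y-\frac x2\Bigr)\hnu_2(x),
\end{equation}
whose kernel is $K(x,y):=(x-y)^2+\lambda_1x+\lambda_2y$.

Franceschi, Ichiba, Karatzas and Raschel \cite{FIKR} solved this equation by continuing $\hnu_1$ analytically beyond the right half-plane. \emph{Can it be solved directly, where the transforms are already known to converge?} We show that it can, by reducing it to a $2\times2$ linear system.

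\subsection{Main results}

Throughout the paper,
\[
\Lambda:=\lambda_1+\lambda_2,\qquad \mu_1:=\lambda_1/\Lambda,\qquad \mu_2:=\lambda_2/\Lambda=1-\mu_1 .
\]
Theorems \ref{thm:main}--\ref{thm:dens} below are due to \cite{FIKR}. Our contribution lies in their proofs.

\medskip
\noindent\textbf{A):} The central statement is \cite[Thm~1]{FIKR}.

\begin{theorem}[Laplace transform]\label{thm:main}
For $\Re y\geq0$, with the value at $y=0$ understood as a limit,
\begin{equation}\label{eq:main}
\hnu_1(y)=\frac{4\pi\sin(\pi\mu_1)}{3\lambda_1\lambda_2}\cdot
\frac{y(y+\lambda_2)(y+2\lambda_1+\lambda_2)}
{\cos\bigl(\pi\sqrt{\mu_1^2-4y/\Lambda}\bigr)-\cos(\pi\mu_1)}.
\end{equation}
The same formula holds with the indices $1$ and $2$ exchanged, and \eqref{eq:bar} then gives $\hpi$.
\end{theorem}

The proof in \cite{FIKR} extends $\hnu_1$ to the interior of a parabola and derives a Carleman boundary value problem there. It solves that problem by Tutte's invariant method, using a decoupling polynomial, a conformal gluing function and Liouville's theorem. Dreyfus, Flin and Franceschi \cite{DFF} treat the more general case of asymmetric collisions, again obtaining explicit formulas from Tutte's invariants. Earlier, Kapodistria, Saxena, Boxma and Kella \cite{KSBK} had handled a normally reflected analogue, also with a conformal map of a parabola. The survey \cite{Fr} describes these methods and the difference equations behind them. It also presents the compensation approach, which in \cite{FIKR} relies on Theorem~\ref{thm:main} to identify its series with the invariant density.

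\medskip
\noindent\textbf{B):} Our proof goes through an auxiliary random variable with an elementary law. By scaling we may take $\Lambda=1$. Let the pair $(G,H)$ have law $\bpi$, let $\xi,\xi'$ be exponential variables with mean one, and let $N$ be standard Gaussian, these four objects being independent. Define
\begin{equation}\label{eq:TM}
T_1:=2G+H+\frac{\xi}{\mu_2},\qquad T_2:=G+2H+\frac{\xi}{\mu_1},\qquad
M_j:=\mu_jT_j+\sqrt{2T_j}\,N-\frac{\xi'}{\mu_j}.
\end{equation}

\begin{proposition}[Law of the Gaussian mixture]\label{prop:law}
If $\Lambda=1$, then for all real $z\neq0$,
\[
\mathbb P(M_1\leq z)=\frac{1-e^{-\mu_2z}}{1-e^{-z}}.
\]
\end{proposition}

Theorem~\ref{thm:main} is the two-sided Laplace transform of this identity. The proposition rests on \eqref{eq:bar} and the injectivity of the Fourier transform, and the integral is computed from Euler's series for the cotangent.

Several ingredients are borrowed. Parametrizing the zeros of the kernel is standard, see \cite{Fr}. The choice of $T_1,T_2$ was suggested by the decoupling polynomials of \cite{FIKR}, which reappear below as $D_1,D_2$. Gaussian mixing is a classical way to relate infinite sums of exponential variables to laws of logistic type, see Barndorff-Nielsen, Kent and S{\o}rensen \cite{BKS} and Biane, Pitman and Yor \cite{BPY}. To our knowledge, its use to \emph{solve} the adjoint relationship is new.

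\medskip
\noindent\textbf{C):} The other theorems of \cite{FIKR} (Theorems 4, 2 and 3 there, in this order) can be deduced from Theorem~\ref{thm:main} without modular identities or the compensation approach.

\begin{theorem}[Sums of exponential variables]\label{thm:sum}
For $j=1,2$, the measure $\bnu_j$ is $\frac23\Lambda(1+\mu_j)$ times the law of a sum of independent exponential variables with parameters $\Lambda n(n+\mu_j)$, $n\in\Z$, $|n|\geq2$. If $\lambda_1=\lambda_2=\lambda$, then under $\bpi$ the variable $G+H$ is distributed as a sum of independent exponential variables with parameters $\frac\lambda2(m+2)(m+3)$, $m\geq1$.
\end{theorem}

\begin{theorem}[Boundary and bivariate densities]\label{thm:dens}
For $j=1,2$, the measure $\bnu_j$ has the density
\begin{equation}\label{eq:nudens}
-\frac{4\Lambda^4}{3\lambda_1\lambda_2}\sum_{n\in\Z}
n(n^2-1)(n+\mu_j)\bigl((n+\mu_j)^2-1\bigr)\Bigl(n+\frac{\mu_j}2\Bigr)e^{-\Lambda n(n+\mu_j)v},\quad v>0.
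\end{equation}
The measure $\bpi$ has the density
\begin{equation}\label{eq:pidens}
\frac{\Lambda^4}{3\lambda_1\lambda_2}\sum_{n\in\Z}
\bigl(P(n)\,e_n(u,v)-P(n+\mu_2)\,e_{n+\mu_2}(u,v)\bigr),\quad u,v>0,
\end{equation}
where
\begin{align*}
e_s(u,v)&:=\exp\bigl(-\Lambda s(s-\mu_2)u-\Lambda s(s+\mu_1)v\bigr),\\
P(s)&:=s^2(s^2-1)(s+\mu_1)(s+1+\mu_1)(s-\mu_2)(s-1-\mu_2).
\end{align*}
\end{theorem}

\noindent\textbf{Preview:} Section~\ref{sec:prelim} recalls the standard derivation of \eqref{eq:bar} and the reduction to $\Lambda=1$. Proposition~\ref{prop:law} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}. Sections~\ref{sec:sum} and~\ref{sec:dens} only draw consequences, namely Theorems~\ref{thm:sum} and~\ref{thm:dens}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The basic adjoint relationship}

We need \eqref{eq:bar} at complex points, so we include its proof. For $\Re x\geq0$ and $\Re y\geq0$, the process $F:=e^{-xG-yH}$ is bounded, and It\^o's formula gives
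\[
\mathrm dF=F\Bigl[(x-y)\dd W+\tfrac12K(x,y)\dd t-\bigl(x-\tfrac y2\bigr)\dd L^G-\bigl(y-\tfrac x2\bigr)\dd L^H\Bigr].
\]
Integrate over $[0,2]$ in the stationary regime. Both $F(2)-F(0)$ and the stochastic integral have mean zero. When $x=2y>0$ or $y=2x>0$, only one local time term is present, and taking expectations yields
\begin{equation}\label{eq:edge}
\hnu_1(y)=\tfrac23(y+2\lambda_1+\lambda_2)\,\hpi(2y,y),\qquad
\hnu_2(x)=\tfrac23(x+\lambda_1+2\lambda_2)\,\hpi(x,2x).
\end{equation}
Letting $x,y\downarrow0$ shows that $\bnu_1$ and $\bnu_2$ are finite. We may therefore take expectations for all $x,y$ with nonnegative real parts. This proves \eqref{eq:bar}, and with it \eqref{eq:edge} on the closed right half-plane.

\subsection{Homogeneity relations}

The process $t\mapsto\Lambda\bigl(G(t/\Lambda^2),H(t/\Lambda^2)\bigr)$ solves \eqref{eq:sde} with parameters $(\mu_1,\mu_2)$. Its Laplace transforms are $\hpi(\Lambda x,\Lambda y)$ and, by \eqref{eq:edge}, $\Lambda^{-1}\hnu_j(\Lambda y)$. All three theorems respect this scaling, so \emph{from now on $\Lambda=1$ and $\lambda_j=\mu_j$}. Exchanging $G$ with $H$, and $W$ with $-W$, exchanges the indices $1$ and $2$.

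\section{The Gaussian mixture approach}\label{sec:proof}

We find two relations for the distribution functions $\Phi_j(z):=\mathbb P(M_j\leq z)$, and then solve them. These functions are continuous, because of the independent term $\xi'/\mu_j$ in \eqref{eq:TM}.

Let $\{j,k\}=\{1,2\}$ and $-\mu_j<\Re s\leq0$, and put $y=-s(s+\mu_j)$. Then $\Re y=(\Im s)^2-\Re s\,(\Re s+\mu_j)\geq0$. Integrating out $\xi'$ and $N$, then $\xi$, and using \eqref{eq:edge}, we get
\begin{equation}\label{eq:mgf}
\E\,e^{sM_j}=\frac{\mu_j}{\mu_j+s}\,\E\,e^{-yT_j}
=\frac{3\mu_1\mu_2}{2}\cdot\frac{\hnu_j(y)}{(\mu_j+s)(y+\mu_k)(y+1+\mu_j)}.
\end{equation}
The case of real $s$ shows that these expectations converge absolutely.

\subsection{An identity in law}

\begin{lemma}[Identity in law]\label{lem:law}
The variables $M_1$ and $-M_2$ have the same law, that is,
\[
\Phi_1(z)+\Phi_2(-z)=1,\qquad z\in\R.
\]
\end{lemma}

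\begin{proof}
Let $s\neq0$ be purely imaginary, and set
\begin{equation}\label{eq:param}
x=s(\mu_2-s),\qquad y=-s(\mu_1+s).
\end{equation}
Both numbers have real part $|s|^2>0$. Since $x-y=s$, we have $K(x,y)=s^2+\mu_1s+y=0$, as well as $2x-y=s(1+\mu_2-s)$ and $2y-x=-s(1+\mu_1+s)$. Hence \eqref{eq:bar} becomes
\begin{equation}\label{eq:curve}
\frac{\hnu_1(y)}{1+\mu_1+s}=\frac{\hnu_2(x)}{1+\mu_2-s}.
\end{equation}
Inserting $y+\mu_2=(1+s)(\mu_2-s)$ and $y+1+\mu_1=(1-s)(1+\mu_1+s)$ in \eqref{eq:mgf} gives
\[
\E\,e^{sM_1}=\frac{3\mu_1\mu_2}{2(1-s^2)(\mu_1+s)(\mu_2-s)}\cdot\frac{\hnu_1(y)}{1+\mu_1+s}.
\]
To obtain $\E\,e^{-sM_2}$, exchange the indices and replace $s$ by $-s$. The first factor does not change, and by \eqref{eq:curve} neither does the second. So $M_1$ and $-M_2$ have the same characteristic function.
\end{proof}

\subsection{A reflection symmetry}

\begin{lemma}[Reflection]\label{lem:sym}
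For $j=1,2$ and $z\in\R$, we have $\Phi_j(-z)=e^{-\mu_jz}\Phi_j(z)$.
\end{lemma}

\begin{proof}
Write $D_j(y):=y(y+\mu_k)(y+1+\mu_j)$. For $-\mu_j<\Re s<0$, Fubini's theorem and \eqref{eq:mgf} give the absolutely convergent integral
\begin{equation}\label{eq:bilateral}
\int_\R e^{sz}\Phi_j(z)\dd z=-\frac1s\,\E\,e^{sM_j}
=\frac{3\mu_1\mu_2}{2}\cdot\frac{\hnu_j(y)}{D_j(y)},\qquad y=-s(s+\mu_j).
\end{equation}
Take $s=-\mu_j/2+\mathrm it$ with $t\in\R$. Then $y=\mu_j^2/4+t^2$ is even in $t$. Thus the continuous integrable function $e^{-\mu_jz/2}\Phi_j(z)$ has an even Fourier transform, and is itself even.
\end{proof}

\subsection{Computation of the Laplace transform}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Apply Lemma~\ref{lem:law} at $z$ and at $-z$, and use Lemma~\ref{lem:sym}:
\[
\begin{cases}
\Phi_1(z)+e^{-\mu_2z}\,\Phi_2(z)=1,\\
e^{-\mu_1z}\,\Phi_1(z)+\Phi_2(z)=1.
\end{cases}
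\]
Eliminating $\Phi_2(z)$ leaves $(1-e^{-z})\Phi_1(z)=1-e^{-\mu_2z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $y>0$, let $s=\frac12\bigl(-\mu_1+\sqrt{\mu_1^2-4y}\bigr)$, with either square root. Then $y=-s(s+\mu_1)$ and $-\mu_1<\Re s<0$. For $z>0$, Proposition~\ref{prop:law} provides two series with positive terms,
\[
\Phi_1(z)=\sum_{n\geq0}\bigl(e^{-nz}-e^{-(n+\mu_2)z}\bigr),\qquad
\Phi_1(-z)=\sum_{n\geq0}\bigl(e^{-(n+\mu_1)z}-e^{-(n+1)z}\bigr).
\]
We integrate them term by term and use Euler's formula $\pi\cot\pi w=\sum_{n\geq0}\bigl(\frac1{n+w}-\frac1{n+1-w}\bigr)$:
\begin{align}
\int_\R e^{sz}\Phi_1(z)\dd z
&=\sum_{n\geq0}\Bigl(\frac1{n-s}-\frac1{n+\mu_2-s}+\frac1{n+\mu_1+s}-\frac1{n+1+s}\Bigr)\label{eq:series}\\
&=\pi\cot\pi(s+\mu_1)-\pi\cot\pi s
=\frac{2\pi\sin(\pi\mu_1)}{\cos\pi(2s+\mu_1)-\cos(\pi\mu_1)}.\nonumber
\end{align}
As $2s+\mu_1=\sqrt{\mu_1^2-4y}$, comparison with \eqref{eq:bilateral} gives \eqref{eq:main} for all $y>0$. The denominator in \eqref{eq:main} is entire in $y$ and vanishes only at the points $-n(n+\mu_1)\leq0$, $n\in\Z$. The formula therefore holds for $\Re y\geq0$, by the identity theorem and continuity.
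\end{proof}

\begin{remark}[Meaning of $M_j$]
Let $B$ be a standard Brownian motion independent of $T_j$. Then $M_j$ has the law of $\min_{t\geq T_j}\bigl(\mu_jt+\sqrt2B(t)\bigr)$. So $\Phi_j(z)$ is the probability that this drifted motion visits $z$ after time $T_j$, and $e^{-\mu_jz}$ in Lemma~\ref{lem:sym} is the usual Cameron--Martin factor. That lemma holds for any independent time. The particle system enters through Lemma~\ref{lem:law}.
\end{remark}

\section{Lateral measures as infinite convolutions}\label{sec:sum}

Put $\ell_{j,n}:=n(n+\mu_j)\geq0$ for $n\in\Z$, so that $D_j(y)=(y+\ell_{j,-1})(y+\ell_{j,0})(y+\ell_{j,1})$. We have
\begin{equation}\label{eq:factor}
y+\ell_{j,n}=(n-s)(n+\mu_j+s)\qquad\text{when } y=-s(s+\mu_j).
\end{equation}
Consequently the $n$-th term of \eqref{eq:series} is the sum of $(2m+\mu_1)/(y+\ell_{1,m})$ over $m\in\{n,-n-1\}$. For $y>0$, Theorem~\ref{thm:main} thus takes the form
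\begin{equation}\label{eq:S}
\hnu_j(y)=\frac{2}{3\mu_1\mu_2}D_j(y)S_j(y),\qquad
S_j(y):=\lim_{R\to\infty}\sum_{|n|\leq R}\frac{2n+\mu_j}{y+\ell_{j,n}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
With products truncated symmetrically, Euler's product for the sine gives
\[
\sin\pi s=\pi s\prod_{n\neq0}\frac{n-s}{n},\qquad
\frac{\sin\pi(s+\mu_j)}{\sin(\pi\mu_j)}=\prod_{n\in\Z}\frac{n+\mu_j+s}{n+\mu_j}.
\]
Hence, by \eqref{eq:series} and \eqref{eq:factor},
\[
S_j(y)=\frac{-\pi\sin(\pi\mu_j)}{\sin\pi s\,\sin\pi(s+\mu_j)}
=\frac{\mu_j}{y}\prod_{n\neq0}\frac{\ell_{j,n}}{y+\ell_{j,n}}.
\]
The factor $D_j(y)$ in \eqref{eq:S} cancels three denominators, and we are left with
\[
\hnu_j(y)=\frac23(1+\mu_j)\prod_{|n|\geq2}\frac{\ell_{j,n}}{y+\ell_{j,n}}.
\]
This is the first claim. Next, \eqref{eq:bar} at $x=y$ shows that $G+H$ has law $\frac12(\bnu_1+\bnu_2)$. When $\mu_1=\mu_2=\frac12$, the numbers $\ell_{j,n}=\frac14\cdot2n(2n+1)$ with $|n|\geq2$ run once through $\frac14(m+2)(m+3)$, $m\geq1$. This is the second claim.
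\end{proof}

\section{Boundary and bivariate densities}\label{sec:dens}

We prove Theorem~\ref{thm:dens} with the help of two standard facts \cite[Ch.~VIII]{Sch}. A tempered distribution supported in $[0,\infty)^d$ is determined by its Laplace transform on $(0,\infty)^d$, and differentiating it multiplies the transform by the corresponding variable. Functions on $(0,\infty)^d$ are extended by zero. The exponential series below converge locally uniformly on $(0,\infty)^d$, together with all their derivatives.

\subsection{Boundary densities}

\begin{proof}[Proof of \eqref{eq:nudens}]
For $v>0$, let
\[
g_j(v):=\sum_{n\in\Z}\frac{2n+\mu_j}{1+\ell_{j,n}}\,e^{-\ell_{j,n}v}.
\]
The term $n=0$ is constant and the others have $L^1$ norms $O(|n|^{-3})$. We may therefore integrate term by term, which gives $S_j(y)=S_j(1)+(1-y)\widehat g_j(y)$. Constants are the transforms of point masses at the origin. So $S_j$ is the transform of a tempered distribution supported in $[0,\infty)$, equal on $(0,\infty)$ to
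\[
g_j(v)-g_j'(v)=\sum_{n\in\Z}(2n+\mu_j)e^{-\ell_{j,n}v}.
\]
By \eqref{eq:S}, the restriction of $\bnu_j$ to $(0,\infty)$ has the density
\[
\frac2{3\mu_1\mu_2}\sum_{n\in\Z}(2n+\mu_j)D_j(-\ell_{j,n})e^{-\ell_{j,n}v}.
\]
This is \eqref{eq:nudens}, since \eqref{eq:factor} gives $D_j(-\ell_{j,n})=-n(n^2-1)(n+\mu_j)\bigl((n+\mu_j)^2-1\bigr)$. Finally, $\bnu_j$ has no atom at $0$, by Theorem~\ref{thm:sum}.
\end{proof}

\subsection{Bivariate density}

On the open quadrant, define
\[
\Theta:=\sum_{n\in\Z}(e_n-e_{n+\mu_2}).
\]
This is Doob's series \cite{Doob} for the probability that a Brownian motion stays between two lines, although we do not use this fact.

\begin{lemma}[Laplace transform of $\Theta$]\label{lem:theta}
The function $\Theta$ is the sum of a bounded function and an integrable one. For $x,y>0$,
\[
K(x,y)\,\widehat\Theta(x,y)=S_1(y)+S_2(x).
\]
\end{lemma}

\begin{proof}
For $s\in\Z\cup(\Z+\mu_2)$, the numbers $a=s(s-\mu_2)$ and $b=s(s+\mu_1)$ are nonnegative. The functions $e_0$, $e_{\mu_2}$ and $e_{-\mu_1}$ are bounded, and the other $e_s$ have $L^1$ norms $1/(ab)=O(s^{-4})$. This proves the first claim and justifies integration term by term. From $b-a=s$ and $\mu_1a+\mu_2b=s^2$ we get
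\[
K(x,y)\,\widehat e_s(x,y)=\frac{K(x,y)}{(x+a)(y+b)}
=\frac{x-y+s+\mu_1}{y+b}+\frac{y-x-s+\mu_2}{x+a}.
\]
Sum over $|s|\leq R$, with the signs prescribed by $\Theta$.

In the first fraction on the right, pair $s=n$ with $s=-n-\mu_1$. Both have $b=\ell_{1,n}$, and the pair contributes $(2n+\mu_1)/(y+\ell_{1,n})$. In the second fraction, pair $s=-n$ with $s=n+\mu_2$, which contributes $(2n+\mu_2)/(x+\ell_{2,n})$. A bounded number of terms remain unpaired, each of size $O(1/R)$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:pidens}]
At the point \eqref{eq:param}, for any $s\in\mathbb C$, the factorization \eqref{eq:factor} gives
\begin{equation}\label{eq:P}
(2x-y)D_1(y)=P(s)=(2y-x)D_2(x).
\end{equation}
In the variables $s=x-y$ and $y$, the kernel is $y+s(s+\mu_1)$. Division by this monic polynomial in $y$ shows that
\[
(2y-x)D_2(x)=(2x-y)D_1(y)+K(x,y)Q(x,y)
\]
for some polynomial $Q$. (This recovers the decoupling identity of \cite{FIKR}.) Combining it with \eqref{eq:bar}, \eqref{eq:S} and Lemma~\ref{lem:theta}, we obtain for $x,y>0$
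\[
3\mu_1\mu_2\,\hpi(x,y)=(2x-y)D_1(y)\,\widehat\Theta(x,y)+Q(x,y)S_2(x).
\]
We saw above that $S_2$ is the transform of a tempered distribution. As $Q$ is a polynomial, the last term is the transform of a tempered distribution supported on the axis $v=0$. On the open quadrant, which carries $\bpi$, we conclude that
\[
\bpi=\frac1{3\mu_1\mu_2}(2\partial_u-\partial_v)D_1(\partial_v)\,\Theta .
\]
By \eqref{eq:P}, the operator $(2\partial_u-\partial_v)D_1(\partial_v)$ multiplies $e_s$ by $P(s)$, and \eqref{eq:pidens} follows.
\end{proof}

\begin{remark}[Relation with the compensation series]
The nonzero terms of \eqref{eq:pidens} are exactly the terms of \cite[Thm~3]{FIKR}. In the notation of that paper, the unprimed terms of indices $2m$ and $2m+1$ correspond to $s=-m-2$ and $s=m+2+\mu_2$, with
\[
C=\frac{\Lambda^4P(-2)}{3\lambda_1\lambda_2},\qquad
c_{2m}=\frac{P(-m-2)}{P(-2)},\qquad
c_{2m+1}=-\frac{P(m+2+\mu_2)}{P(-2)}.
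\]
The primed terms correspond in the same way to $s=m+2$ and $s=-m-2-\mu_1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BKS}
Barndorff-Nielsen, O., Kent, J., and S{\o}rensen, M. (1982).
Normal variance-mean mixtures and $z$ distributions.
\emph{Internat. Statist. Rev.}, 50(2):145--159.

\bibitem{BPY}
Biane, P., Pitman, J., and Yor, M. (2001).
Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions.
\emph{Bull. Amer. Math. Soc.}, 38(4):435--465.

\bibitem{Doob}
Doob, J.~L. (1949).
Heuristic approach to the Kolmogorov--Smirnov theorems.
\emph{Ann. Math. Statist.}, 20(3):393--403.

\bibitem{DFF}
Dreyfus, T., Flin, J., and Franceschi, S. (2025).
Degenerate systems of three Brownian particles with asymmetric collisions: invariant measure of gaps.
arXiv:2510.01807.

\bibitem{Fr}
Franceschi, S. (2026).
How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey.
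arXiv:2606.06187.

\bibitem{FIKR}
Franceschi, S., Ichiba, T., Karatzas, I., and Raschel, K. (2024).
Invariant measure of gaps in degenerate competing three-particle systems.
arXiv:2401.10734.

\bibitem{IK}
Ichiba, T. and Karatzas, I. (2022).
Degenerate competing three-particle systems.
\emph{Bernoulli}, 28(3). arXiv:2006.04970.

\bibitem{KSBK}
Kapodistria, S., Saxena, M., Boxma, O., and Kella, O. (2023).
Workload analysis of a two-queue fluid polling model.
\emph{J. Appl. Probab.}, 60. arXiv:2112.04819.

\bibitem{Sch}
Schwartz, L. (1966).
\emph{Th\'eorie des distributions}. Hermann, Paris.

\end{thebibliography}

\end{document}
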